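\documentclass[12pt]{amsart}
\usepackage{amssymb,bm}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\beps}{{\bm\varepsilon}}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\pO}{{\partial\Omega}}
\newcommand{\xx}[1]{x^{(#1)}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}

\title[The planar narrow escape problem via Dynkin's formula]
{The Two-Dimensional Narrow Escape Problem via Dynkin's Formula:
A Short Proof of the Escape Time and Escape Location Asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
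A Brownian particle is reflected on the boundary of a smooth planar domain until
it reaches one of $N$ small windows. Delande, Leli\`evre, Nectoux and Normand
recently proved two-term expansions of the mean escape time and of the $N$ escape
location probabilities, for a deterministic starting point that may approach the
windows. We give a short proof of both expansions. To each window we attach a
test function, obtained by adding an explicit correction to the Neumann Green
function. Dynkin's formula then yields a linear system whose unknowns are the
mean escape time and the escape probabilities themselves. The proof uses no
regularity theory for mixed boundary value problems and no integral operator. It
also gives smaller remainders, and hence an asymptotic equivalent of the
probability of each window, however small that window is compared with the others.

\medskip
\noindent\textbf{Keywords.} Narrow escape, reflected Brownian motion, splitting
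probabilities, Dynkin's formula, conformal coordinates.\\
\textbf{AMS classification.} 60J65, 35C20, 35J25.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The narrow escape problem}
A receptor diffusing on a cell membrane can be held for a long time in a
compartment whose wall has only a few small gaps. Holcman and Schuss \cite{HS}
modelled this by a planar Brownian motion which is reflected by the wall and
stopped at the gaps. The narrow escape problem asks two questions about this
model as the gaps shrink: how long the particle stays on average, and how likely
each gap is to be the one through which it leaves.

\subsection{The mathematical setting}
Let $\Omega\subset\R^2\simeq\C$ be a bounded connected open set with
$\mathcal C^\infty$ boundary and outward unit normal $n$. It need not be simply
connected. The reflected Brownian motion in $\Ob$ is the continuous process
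solving
\[
dX_t=\sqrt2\,dB_t-n(X_t)\,d\ell_t ,
\]
where $B$ is a planar Brownian motion and the continuous nondecreasing process
$\ell$ grows only when $X_t\in\pO$, see \cite{LS}. We write $\P_x$ and $\E_x$
when $X_0=x$.

Fix distinct points $\xx1,\dots,\xx N\in\pO$, with $N\ge1$. For small
$\beps=(\eps_1,\dots,\eps_N)\in(0,\infty)^N$, the windows and the escape time are
\[
\Sigma_k=\overline{\pO\cap B(\xx k,\eps_k)},\qquad
\Sigma=\bigsqcup_{k=1}^N\Sigma_k,\qquad
\tau=\inf\{t\ge0:X_t\in\Sigma\}.
\]
We study $\E_x[\tau]$ and $\P_x[X_\tau\in\Sigma_i]$ as $|\beps|\to0$. No relation
between $\eps_1,\dots,\eps_N$ is assumed.

\subsection{Earlier results and aim of this work}

\subsubsection{Related literature}
Expansions of the mean escape time were first found by formal methods, see
\cite{HS,PWPK}. Condamin, B\'enichou and Moreau \cite{CBM}, and then Chevalier,
B\'enichou, Meyer and Voituriez \cite{CBMV}, computed mean hitting times together
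with splitting probabilities from a small linear system built on the Neumann Green
function. That system is exact for random walks and is used as an approximation
for Brownian motion. Matched asymptotics lead to similar systems, which sum all
powers of $1/\ln\eps_k$; see Pillay, Ward, Peirce and Kolokolnikov \cite{PWPK}
for the time, and Grebenkov and Ward \cite{GW} for the probabilities. For one
window in a simply connected domain, Grebenkov \cite{Gr} obtained an exact formula
by conformal mapping.

Rigorous expansions of the mean escape time can be found in \cite{AKKL,CF}.
Carillo, Leli\`evre, Normand and Vaes \cite{CLNV} treated the time and the
location for a process started from its quasi-stationary distribution. The two
theorems reproved here, which concern a deterministic starting point, are due to
Delande, Leli\`evre, Nectoux and Normand \cite{DLNN}. These authors first identify
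the quantities of interest with solutions of mixed Dirichlet--Neumann problems,
using regularity theorems at the ends of the windows, and then give two proofs.
The first builds approximate solutions from the single layer potentials of
\cite{CLNV}, and reaches the probabilities by comparing the problems with $N$ and
with $N-1$ windows. The second proves a Green representation for nonsmooth
solutions and inverts a system of integral operators with logarithmic kernels.

\subsubsection{Aim and strategy}
\begin{enumerate}
\item[(A)] \emph{Objective.} We give a short self-contained proof of Theorems 1
and 2 of \cite{DLNN}, under the same hypotheses and for the same starting points.

\item[(B)] \emph{Strategy.} Suppose that $F_k$ has an almost constant Laplacian,
satisfies the Neumann condition off $\Sigma_k$, and is almost constant on each
window. Up to a small error, Dynkin's formula for $F_k$ is then a linear relation
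between $\E_x[\tau]$ and the $N$ escape probabilities. These probabilities add up
to $1$, so we have $N+1$ equations in $N+1$ unknowns, and a weighted average
solves them. Because the Laplacian of $F_k$ need only be almost constant, we can
use a cutoff and write $F_k$ down explicitly.

\item[(C)] \emph{What is borrowed and what is new.} The linear system is of the
type found in \cite{CBM,CBMV}. The idea of modifying the Green function so that it
is almost constant on a window is used in \cite{CLNV,DLNN}, and we localize
It\^o's formula as in \cite[Section 2.2]{DLNN}. Our correction comes from the
classical equilibrium potential of a segment, which is the inner solution of
\cite{PWPK,GW}. What we add is the observation that this potential, cut off in a
conformal coordinate and inserted in Dynkin's formula one window at a time, proves
the linear system directly. No result of \cite{CLNV,DLNN} is used.
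\end{enumerate}

Besides It\^o's and Green's formulas, we need two textbook facts about the fixed
domain $\Omega$. First, for data of class $\mathcal C^\infty$, the Dirichlet
problem for $\Delta$ has a solution in $\mathcal C^\infty(\Ob)$; so does the
Neumann problem $\Delta u=f$, $\partial_nu=g$ if $\int_\Omega f=\int_\pO g$, and
this solution is unique up to a constant \cite[Chapter 5]{Ta}. Second, a harmonic
function $v\in\mathcal C^\infty(\Ob)$ whose boundary values are nonnegative and
not all zero is positive in $\Omega$, and $\partial_nv<0$ at its boundary zeros
(maximum principle and Hopf's lemma, \cite[Section 3.2]{GT}).

\subsection{Notation and main results}

\subsubsection{Basic notation}
Indices range over $\{1,\dots,N\}$, and empty sums are zero. Put
\[
K_k=\frac1{|\ln(\eps_k/2)|},\qquad \mathbf K=(K_1,\dots,K_N),\qquad
S=\sum_kK_k,\qquad q_k=\frac{K_k}S ,
\]
so that $|\mathbf K|\le S\le\sqrt N|\mathbf K|$ and $\sum_kq_k=1$. The starting
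point $x$ lies in the closure $\Ob_\beps$ of
\[
\Omega_\beps=\Omega\setminus\bigcup_k\overline B(\xx k,K_k).
\]
We always take $|\beps|$ small enough. This threshold, the constants $c,C>0$ and
the constants in $O(\cdot)$ depend only on $\Omega$ and $\xx1,\dots,\xx N$ (and on
$\delta$ when it appears). Remainders are expressed with
\[
\Lambda(x)=\sum_kK_k\big(1+\big|\ln|x-\xx k|\big|\big)
\qquad\text{and}\qquad \eta=|\beps|\,\big|\ln|\beps|\big| .
\]
On $\Ob_\beps$ we have $K_k\le|x-\xx k|\le\operatorname{diam}\Omega$. Since
$t\mapsto t|\ln t|$ increases near $0$ and $\eps_k=2e^{-1/K_k}\le2e^{-1/S}$, it
follows that
\begin{equation}\label{eq:sizes}
S\le\Lambda(x)\le CS|\ln S|\ \text{ on }\Ob_\beps,\qquad
\eps_k\le\eps_k/K_k\le C\eta,\qquad \eta\le CS^{-1}e^{-1/S}\le CS .
\end{equation}

\subsubsection{The Neumann Green functions}
For $z\in\pO$, the function
$\partial_n\ln|\zeta-z|=(\zeta-z)\cdot n(\zeta)/|\zeta-z|^2$ is smooth in
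$\zeta\in\pO$, since its numerator vanishes to second order at $z$. Its integral
over $\pO$ is $\pi$, by the divergence theorem on $\Omega\setminus\overline
B(z,\rho)$ with $\rho\to0$. Hence there is a unique
$R_k^0\in\mathcal C^\infty(\Ob)$ with $R_k^0(\xx k)=0$ such that
\begin{equation}\label{eq:f}
f_k=\ln|\cdot-\xx k|+R_k^0\quad\text{satisfies}\quad
\Delta f_k=-\frac\pi{|\Omega|}\ \text{ in }\Omega,\quad
\partial_nf_k=0\ \text{ on }\pO\setminus\{\xx k\}.
\end{equation}
Likewise there is a unique $R_\pO(\cdot,z)\in\mathcal C^\infty(\Ob)$ such that
$G_z=\frac1\pi\ln|\cdot-z|+R_\pO(\cdot,z)$ satisfies
\begin{equation}\label{eq:G}
\Delta G_z=0\ \text{ in }\Omega,\qquad
\partial_nG_z=\frac1{|\pO|}\ \text{ on }\pO\setminus\{z\},\qquad
\int_\pO G_z=0 .
\end{equation}
These are the functions $R_k^0$ and $R_\pO$ of \cite{DLNN}. We also set
\[
A_{kj}=f_k(\xx j)\ \text{ for }j\ne k,\qquad A_{kk}=0 .
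\]

\subsubsection{Main results}
We begin with the mean escape time.

\begin{theorem}\label{thm:1}
As $|\beps|\to0$, uniformly in $x\in\Ob_\beps$,
\begin{equation}\label{eq:thm1}
\E_x[\tau]=\frac{|\Omega|}{\pi S}
\Big[1+\sum_kK_k\big(\ln|x-\xx k|+g_k^\beps(x)\big)\Big]+O(\Lambda(x)),
\end{equation}
where
\[
g_k^\beps(x)=R_k^0(x)-\frac1S\sum_{j\ne k}K_j
\big[\ln|\xx j-\xx k|+R_j^0(\xx k)\big].
\]
In particular, the remainder is $O(|\mathbf K|^{1-\delta})$ for every
$\delta\in(0,1)$.
\end{theorem}

The second theorem describes the escape location.

\begin{theorem}\label{thm:2}
For each $i$, as $|\beps|\to0$, uniformly in $x\in\Ob_\beps$,
\begin{equation}\label{eq:thm2}
\begin{split}
\P_x[X_\tau\in\Sigma_i]
&=\frac{K_i}S+\frac{K_i}{S^2}\sum_{k\ne i}\sum_{j\notin\{i,k\}}
K_kK_j\ln\frac{|\xx k-\xx i|}{|\xx k-\xx j|}\\
&\quad+\frac{K_i}{S^2}\sum_{k\ne i}K_k(K_k-K_i)\ln|\xx i-\xx k|
+\frac{K_i}S\sum_kK_k\ln\frac{|x-\xx k|}{|x-\xx i|}\\
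&\quad+\frac{K_i}{S^2}\sum_{j,k}K_jK_k\,g_{i,j,k}(x)+O(K_i\Lambda(x)),
\end{split}
\end{equation}
where
\begin{align}
g_{i,j,k}(x)&=R_i^0(\xx k)-R_j^0(\xx k)+R_j^0(x)-R_i^0(x)\label{eq:g1}\\
&=\pi\big[R_\pO(\xx i,\xx k)-R_\pO(\xx j,\xx k)
+R_\pO(x,\xx j)-R_\pO(x,\xx i)\big].\label{eq:g2}
\end{align}
In particular, the remainder is $O(|\mathbf K|^{2-\delta})$ for every
$\delta\in(0,2)$.
\end{theorem}

We compare these statements with those of \cite{DLNN}.
\begin{enumerate}
\item[\textbf{(R1)}] The last sentence of each theorem gives the remainder stated
in \cite{DLNN}, and follows from \eqref{eq:sizes}. If $x$ stays at a fixed
distance from the points $\xx k$, then $\Lambda(x)$ is of order $|\mathbf K|$, and
we recover the refined remainders $O(|\mathbf K|)$ and $O(|\mathbf K|^2)$ noted
there.

\item[\textbf{(R2)}] In \cite{DLNN}, the first two sums over $k$ in
\eqref{eq:thm2} are printed without the restriction $k\neq i$. The terms $k=i$
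contain $\ln0$ and have to be left out, as we do here.

\item[\textbf{(R3)}] The remainder in \eqref{eq:thm2} carries the factor $K_i$.
The formula therefore stays informative when $K_i$ is smaller than every power of
$|\mathbf K|$. Finding an equivalent in that regime is left open at the end of
\cite[Section 1.4]{DLNN}, and the next corollary provides one.
\end{enumerate}

\begin{corollary}\label{cor:1}
For each $i$, as $|\beps|\to0$, uniformly in $x\in\Ob_\beps$,
\[
\P_x[X_\tau\in\Sigma_i]
=\frac{K_i}S\big(1-S\ln|x-\xx i|\big)\big(1+O(S|\ln S|)\big).
\]
Thus $\P_x[X_\tau\in\Sigma_i]\sim K_i/S$ for every fixed
$x\in\Ob\setminus\{\xx1,\dots,\xx N\}$. This equivalence is uniform on
$\Ob_\beps$ if and only if $S\ln K_i\to0$.
\end{corollary}

The proof also captures all powers of $\mathbf K$ at once.

\begin{corollary}\label{cor:2}
For $x\in\Ob_\beps$, the linear system
\begin{equation}\label{eq:exact}
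\sum_jp_j^*=1,\qquad
T^*=\frac{p_k^*}{K_k}+f_k(x)-\sum_jA_{kj}p_j^*\quad(1\le k\le N)
\end{equation}
has a unique solution $(T^*,p^*)\in\R\times\R^N$, and
\[
\E_x[\tau]=\frac{|\Omega|}\pi T^*+O(\eta),\qquad
\P_x[X_\tau\in\Sigma_i]=p_i^*+O(K_i\eta).
\]
\end{corollary}

\subsection{The case of the unit disk}
If $\Omega=B(0,1)$, then $R_k^0(x)=(1-|x|^2)/4$. For $N=2$ and
$L=\ln|\xx1-\xx2|$, Corollary \ref{cor:2} gives
\[
\P_x[X_\tau\in\Sigma_1]
=\frac{K_2^{-1}+L+\ln|x-\xx2|-\ln|x-\xx1|}{K_1^{-1}+K_2^{-1}+2L}+O(K_1\eta).
\]
This agrees with the formula obtained by matched asymptotics in
\cite[Section 2.4]{GW}.

\subsection{Organization of the paper}
Section \ref{sec:test} constructs the test functions. Section \ref{sec:proof}
derives the linear system and deduces both theorems. The corollaries are proved in
Section \ref{sec:cor}.

\section{Construction of the test functions}\label{sec:test}

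The index $k$ is fixed in this section.

\subsection{A conformal coordinate near a window}
We first flatten the boundary near $\xx k$ by a map that does not depend on
$\beps$.

\begin{lemma}\label{lem:chart}
There are $r>0$, a relatively open neighborhood $U$ of $\xx k$ in $\Ob$, and a
$\mathcal C^\infty$ diffeomorphism $w:U\to\{\xi\in\C:|\xi|<r,\ \Im\xi\ge0\}$ which
satisfies the Cauchy--Riemann equations, such that $w'$ is bounded and, for
$y\in U$,
\begin{equation}\label{eq:w}
|w(y)|=|y-\xx k|\big(1+O(|y-\xx k|)\big),\qquad |w(y)|\ge\tfrac12|y-\xx k| .
\end{equation}
\end{lemma}

\begin{proof}
Take a harmonic function $v\in\mathcal C^\infty(\Ob)$ whose boundary values are
nonnegative, vanish near $\xx k$, and are not all zero. Then $v>0$ in $\Omega$, and
by Hopf's lemma we may normalize $|\nabla v(\xx k)|=1$. On a simply connected
neighborhood of $\xx k$ in $\Ob$, the smooth closed form
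$\partial_2v\,dy_1-\partial_1v\,dy_2$ has a smooth primitive $u$ with
$u(\xx k)=0$. Then $w=u+\mathrm iv$ satisfies the Cauchy--Riemann equations,
$w(\xx k)=0$ and $|w'(\xx k)|=1$. A smooth extension of $w$ across $\pO$ is a
local diffeomorphism at $\xx k$. Near that point $\Ob=\{\Im w\ge0\}$, because $v$
vanishes on $\pO$ and $\partial_nv<0$ there. For small $r$, Taylor's formula gives
\eqref{eq:w}.
\end{proof}

\subsection{The functions \texorpdfstring{$F_k$}{Fk}}
We now replace the logarithmic pole of $f_k$ by the equilibrium potential of the
flattened window.

\begin{lemma}\label{lem:F}
There is a function $F_k\in\mathcal C^0(\Ob)\cap\mathcal
C^\infty(\Ob\setminus\Sigma_k)$ such that
\begin{enumerate}
\item[(i)] $\Delta F_k=-\pi/|\Omega|+O(\eps_k)$ on $\Ob\setminus\Sigma_k$, and
$\partial_nF_k=0$ on $\pO\setminus\Sigma_k$;
\item[(ii)] $F_k(y)=f_k(y)+O(\eps_k/K_k)$ if $|y-\xx k|\ge K_k$;
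\item[(iii)] $F_k=-1/K_k+O(\eps_k)$ on $\Sigma_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The window $\Sigma_k$ is an arc through $\xx k$ whose ends are at distance
$\eps_k$ from $\xx k$. By \eqref{eq:w}, $w(\Sigma_k)=[a,b]$ with
$a=-\eps_k+O(\eps_k^2)$ and $b=\eps_k+O(\eps_k^2)$. Using principal square roots,
set
\[
h(\xi)=2\ln\bigg|\frac{\sqrt{1-a/\xi}+\sqrt{1-b/\xi}}2\bigg|,
\qquad\xi\in\C\setminus[a,b].
\]
For such $\xi$ the two radicands avoid $(-\infty,0]$, so both roots are
holomorphic with positive real part. Hence $h$ is harmonic and
$h(\bar\xi)=h(\xi)$. As $h$ is a smooth function of $(a/\xi,b/\xi)$ in the unit
bidisk which vanishes at $(0,0)$,
\begin{equation}\label{eq:h}
|h(\xi)|+|\xi|\,|\nabla h(\xi)|\le C\eps_k/|\xi|\qquad\text{for }|\xi|\ge3\eps_k .
\end{equation}
Fix a smooth radial function $\chi$ on $\C$, equal to $1$ for $|\xi|\le r/3$ and to
$0$ for $|\xi|\ge r/2$. On $\Ob\setminus\Sigma_k$ define the smooth function
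\[
F_k=f_k+(\chi h)\circ w,
\]
where the second term is zero outside $U$.

(i) The function $\chi h$ is even in $\Im\xi$, so its normal derivative vanishes on
$\R\setminus[a,b]$. Since $w$ preserves angles, $(\chi h)\circ w$ has zero normal
derivative on $\pO\setminus\Sigma_k$. Its Laplacian is
$|w'|^2\,(2\nabla\chi\cdot\nabla h+h\Delta\chi)\circ w$. This vanishes unless
$r/3\le|w|\le r/2$, where it is $O(\eps_k)$ by \eqref{eq:h}. We conclude with
\eqref{eq:f}.

(ii) If $y\in U$ and $|y-\xx k|\ge K_k$, then $|w(y)|\ge K_k/2\ge3\eps_k$ and
\eqref{eq:h} applies. Outside $U$ we have $F_k=f_k$.

(iii) Near $\Sigma_k$ we have $\chi\circ w=1$, and therefore
\[
F_k=\big(f_k-\ln|w|\big)+2\ln\bigg|\frac{\sqrt{w-a}+\sqrt{w-b}}2\bigg| ,
\]
where both roots are taken in the closed first quadrant (recall that
$\Im w\ge0$). By \eqref{eq:w} and $R_k^0(\xx k)=0$, the first term is
$O(|y-\xx k|)$, so it extends continuously to $\xx k$. The second term is
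continuous on $U$, since the two roots are continuous and their sum never
vanishes. Thus $F_k$ extends continuously to $\Ob$. On $\Sigma_k$ the first root is
real and the second is imaginary, so the second term equals
\[
\ln\frac{(w-a)+(b-w)}4=\ln\frac{\eps_k}2+O(\eps_k)=-\frac1{K_k}+O(\eps_k).
\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{thm:1} and \ref{thm:2} via Dynkin's formula}
\label{sec:proof}

Fix $x\in\Ob_\beps$, and write
\[
T=\frac\pi{|\Omega|}\,\E_x[\tau],\qquad
p_j=\P_x[\tau<\infty,\ X_\tau\in\Sigma_j],\qquad \Lambda=\Lambda(x).
\]

\subsection{A linear system for the escape time and the escape probabilities}

\begin{proposition}\label{prop:system}
We have $T<\infty$, $\sum_jp_j=1$ and, for every $k$,
\begin{equation}\label{eq:system}
T=\frac{p_k}{K_k}+u_k+O(\eta),\qquad\text{where }\
u_k=f_k(x)-\sum_jA_{kj}p_j .
\end{equation}
\end{proposition}

\begin{proof}
Note that $x\notin\Sigma$, since $K_j>\eps_j$ for all $j$. For integers
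$m>1/\operatorname{dist}(x,\Sigma)$, let
\[
\tau_m=m\wedge\inf\{t\ge0:\operatorname{dist}(X_t,\Sigma)\le1/m\}.
\]
By continuity of the paths, $\tau_m\uparrow\tau$. Up to time $\tau_m$ the process
stays in a compact subset of $\Ob\setminus\Sigma$, where $F_k$ is smooth, so
It\^o's formula applies. The stochastic integral has mean zero, and the
$d\ell_t$ term vanishes because $\partial_nF_k=0$. By Lemma \ref{lem:F}(i),
\[
F_k(x)-\E_x[F_k(X_{\tau_m})]=-\E_x\int_0^{\tau_m}\Delta F_k(X_t)\,dt
=\big(1+O(\eps_k)\big)\frac\pi{|\Omega|}\,\E_x[\tau_m],
\]
uniformly in $m$. Since $F_k$ is bounded, monotone convergence gives $T<\infty$.
In particular $\tau<\infty$ almost surely, and $\sum_jp_j=1$. Since $F_k$ is
continuous on $\Ob$, letting $m\to\infty$ gives
\[
\big(1+O(\eps_k)\big)T=F_k(x)-\E_x[F_k(X_\tau)].
\]
By Lemma \ref{lem:F}(ii) and \eqref{eq:sizes}, $F_k(x)=f_k(x)+O(\eta)$. For
$j\ne k$ we also get $F_k=A_{kj}+O(\eta)$ on $\Sigma_j$, because $f_k$ is smooth
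near $\xx j$. By Lemma \ref{lem:F}(iii), $F_k=-1/K_k+O(\eta)$ on $\Sigma_k$. Hence
\[
\big(1+O(\eps_k)\big)T=\frac{p_k}{K_k}+u_k+O(\eta).
\]
The function $f_k$ is bounded above, so this implies $0\le T\le C/K_k$. Therefore
$\eps_kT=O(\eta)$, which gives \eqref{eq:system}.
\end{proof}

\subsection{End of the proofs of Theorems \ref{thm:1} and \ref{thm:2}}
Multiply \eqref{eq:system} by $q_k=K_k/S$ and sum over $k$. Then insert the result
in \eqref{eq:system} for $k=i$. This gives
\begin{equation}\label{eq:solved}
T=\frac1S+\sum_jq_ju_j+O(\eta),\qquad
p_i=q_i+K_i\sum_jq_j(u_j-u_i)+O(K_i\eta).
\end{equation}
Probabilities lie in $[0,1]$, so
\begin{equation}\label{eq:u}
u_j=\ln|x-\xx j|+O(1),\qquad\text{and hence}\qquad K_ju_j=O(\Lambda).
\end{equation}
Since $K_iq_j\le K_j$ and $\eta=O(\Lambda)$, the second identity in
\eqref{eq:solved} shows that $p_i=q_i+O(\Lambda)$ for every $i$. Consequently
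$u_j=f_j(x)-\sum_kA_{jk}q_k+O(\Lambda)$, and \eqref{eq:solved} becomes
\begin{align}
T&=\frac1S+\sum_kq_k\Big[f_k(x)-\sum_jq_jA_{jk}\Big]+O(\Lambda),\label{eq:T}\\
p_i&=q_i+K_i\sum_{j,k}q_jq_k\big[f_j(x)-f_i(x)+A_{ik}-A_{jk}\big]
+O(K_i\Lambda).\label{eq:p}
\end{align}
These are the two expansions. It remains to write them in the stated form.

\subsubsection{Proof of Theorem \ref{thm:1}}
The bracket in \eqref{eq:T} is $\ln|x-\xx k|+g_k^\beps(x)$. Multiplying by
$|\Omega|/\pi$ gives \eqref{eq:thm1}.\qed

\subsubsection{Proof of Theorem \ref{thm:2}}
Put $L_{jk}=\ln|\xx j-\xx k|$ for $j\ne k$, and $L_{kk}=0$. Since
$R_k^0(\xx k)=0$, we have $A_{jk}=L_{jk}+R_j^0(\xx k)$ for all $j,k$. With
$g_{i,j,k}$ defined by \eqref{eq:g1}, the bracket in \eqref{eq:p} is therefore
\[
(L_{ik}-L_{jk})+\ln\frac{|x-\xx j|}{|x-\xx i|}+g_{i,j,k}(x).
\]
The last two terms give the last two sums in \eqref{eq:thm2}. In
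$\sum_{j,k}K_jK_k(L_{ik}-L_{jk})$, the terms with $j=i$ vanish, and the terms with
$i,j,k$ distinct give the first double sum in \eqref{eq:thm2}. For each $j\ne i$,
the two remaining terms, $k=j$ and $k=i$, add up to $K_j(K_j-K_i)L_{ij}$. This
proves \eqref{eq:thm2}.

We finally check \eqref{eq:g2}. By \eqref{eq:f} and \eqref{eq:G}, the functions
$R_j^0-R_i^0$ and $\pi R_\pO(\cdot,\xx j)-\pi R_\pO(\cdot,\xx i)$ are harmonic and
have the same normal derivative, so they differ by a constant. Taking their
increments from $\xx k$ to $x$, we get
\[
g_{i,j,k}(x)=\pi\big[R_\pO(\xx k,\xx i)-R_\pO(\xx k,\xx j)
+R_\pO(x,\xx j)-R_\pO(x,\xx i)\big].
\]
So it suffices to recall why $R_\pO$ is symmetric on $\pO\times\pO$. For
$z\ne z'$ in $\pO$, the integral of $G_z\partial_nG_{z'}-G_{z'}\partial_nG_z$ over
the boundary of $\Omega\setminus(\overline B(z,\rho)\cup\overline B(z',\rho))$ is
zero by Green's formula. Let $\rho\to0$. The part on $\pO$ tends to
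$|\pO|^{-1}\int_\pO(G_z-G_{z'})=0$. The arc around $z$ has length
$\pi\rho(1+o(1))$, and on it $\partial_nG_z=-1/(\pi\rho)+O(1)$ and
$G_z=O(|\ln\rho|)$. Its contribution thus tends to $G_{z'}(z)$. Likewise the
contribution of the arc around $z'$ tends to $-G_z(z')$. Hence
$G_{z'}(z)=G_z(z')$, that is, $R_\pO(z,z')=R_\pO(z',z)$.\qed

\section{Proofs of Corollaries \ref{cor:1} and \ref{cor:2}}\label{sec:cor}

\subsection{Proof of Corollary \ref{cor:1}}
Factoring out $q_i$ in \eqref{eq:solved} and using \eqref{eq:u}, we find
\[
p_i=q_i\Big[1+\sum_jK_ju_j-Su_i+O(S\eta)\Big]
=q_i\big[1-S\ln|x-\xx i|+O(\Lambda)\big].
\]
As $\Omega$ is bounded, $1-S\ln|x-\xx i|\ge1/2$, and the formula follows from
\eqref{eq:sizes}. The last assertion holds because the maximum of
$\big|\ln|x-\xx i|\big|$ over $\Ob_\beps$ is $|\ln K_i|$.\qed

\subsection{Proof of Corollary \ref{cor:2}}
The second identity in \eqref{eq:solved} has the form $p=\beta+Mp+e$, where
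\[
\beta_i=q_i+K_i\sum_jq_j\big(f_j(x)-f_i(x)\big),\qquad
M_{ik}=K_i\sum_jq_j(A_{ik}-A_{jk})=O(K_i),
\]
and $e_i=O(K_i\eta)$. The same averaging shows that \eqref{eq:exact} implies
\[
p^*=\beta+Mp^*,\qquad
T^*=\frac1S+\sum_jq_j\Big[f_j(x)-\sum_kA_{jk}p_k^*\Big].
\]
The converse also holds, since $\sum_i\beta_i=1$ and $\sum_iM_{ik}=0$. As
$\|M\|=O(S)$, the matrix $I-M$ has a uniformly bounded inverse. So
\eqref{eq:exact} has a unique solution, and $p-p^*=(I-M)^{-1}e=O(\eta)$. The
$i$-th row of $p-p^*=M(p-p^*)+e$ then gives $p_i-p_i^*=O(K_i\eta)$, and the first
identity in \eqref{eq:solved} gives $T-T^*=O(\eta)$.\qed

\end{document}
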